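\documentclass{amsart}
\usepackage{amssymb,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Fq}{\mathbf{F}_q}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\Yb}{\overline{Y}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Ot}{\widetilde{O}}

\begin{document}

\title[Curves of genus $4$ near the Weil bound]
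{Constructing curves of genus $4$\\ within $O(q^{1/4})$ of the Weil bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that over every finite field $\Fq$ of odd characteristic there is a
genus-$4$ curve whose number of points is within $O(q^{1/4})$ of the
Weil--Serre bound. We give a probabilistic algorithm that finds such a curve in
expected time $\Ot(q^{5/8})$. The curves come from a construction of Howe, whose
analysis of it was heuristic; our results are unconditional.

The proof rests on a one-sided estimate, of square-root strength, for sums of
Frobenius traces over a three-dimensional family of split Jacobians. We show
that the cohomology classes that could spoil this estimate are either rare or
contribute with a favorable sign.
\end{abstract}

\maketitle

\section{Introduction}

Write $N_q(g)$ for the largest number of rational points on a smooth,
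projective, geometrically irreducible curve of genus $g$ over $\Fq$. The work of
Weil and Serre gives
\[ N_q(g)\le q+1+g\lfloor 2\sqrt q\rfloor, \]
and the amount by which a curve misses this bound is its \emph{defect}.
Serre~\cite[\S4.3]{Serre} asked whether, for fixed $g$, the smallest defect stays
bounded as $q$ varies. The known formulas for $N_q(1)$ and $N_q(2)$ show that it
does for $g\le 2$. Our subject is the case $g=4$.

For $q<100$, close bounds on $N_q(4)$ were computed in~\cite{Howe12}. For large
odd $q$, Howe~\cite{Howe16} proposed an algorithm that searches among certain
double covers of genus-$2$ curves. He argued that for all large primes, and for
most prime powers, it should reach defect at most $4$ in time $\Ot(q^{3/4})$.
His argument treats two elliptic quotients of the cover as independent random
curves, so it does not prove any bound on the defect.

What has been proved for general $q$ is much weaker. Bergstr\"om, Howe, Lorenzo
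Garc\'ia, and Ritzenthaler~\cite{BHLR} deduced from Katz--Sarnak
equidistribution that in each genus the smallest defect is $o(\sqrt q)$.
Effective equidistribution theorems, such as that of Fu, Lau, and Xi~\cite{FLX},
open the way to a power saving. However, the usual input for such theorems is a
saving of $q^{1/2}$ in each trace sum, and for the family that we use this would
give only defect $O(q^{5/12})$. We obtain in effect the full saving of $q^{3/2}$.

\begin{theorem}\label{T:main}
For all odd prime powers $q$ we have
\[ N_q(4)\ge q+1+8\sqrt q-O(q^{1/4}), \]
with an absolute implied constant. More precisely, there are absolute constants
$\kappa,\kappa'>0$ such that whenever $\kappa q^{1/4}\le d\le\sqrt q$, at least
$\kappa' d^6$ isomorphism classes of genus-$4$ curves over $\Fq$ have more than
$q+1+8\sqrt q-d$ points.
\end{theorem}

\begin{theorem}\label{T:alg}
There is a probabilistic algorithm that, given a finite field $\Fq$ of odd
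characteristic, outputs a genus-$4$ curve over $\Fq$ of defect $O(q^{1/4})$ in
expected time $\Ot(q^{5/8})$.
\end{theorem}

The count $d^6$ is the one that the random model of~\cite[\S2]{Howe17} predicts
for our family. We do not prove that the defect is bounded: Serre's question in
genus~$4$, and Howe's prediction of defect at most $4$, are not settled here.
Remark~\ref{R:barrier} explains why our method stops at the exponent $1/4$.

In Section~\ref{S:family} we specialize Howe's construction to a three-parameter
family whose Jacobians are isogenous to products of four elliptic curves, and we
state our estimate for its trace sums. (Ohashi~\cite{Ohashi} has used a
two-parameter split family of Howe's curves to look for superspecial curves.) In
Section~\ref{S:boundary} we compactify the parameter space.
Section~\ref{S:weights} collects some lemmas on weights, and
Section~\ref{S:sums} uses them to prove the estimate. Theorem~\ref{T:main} is
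proved in Section~\ref{S:defect} and Theorem~\ref{T:alg} in Section~\ref{S:alg}.

Throughout, $q$ is odd and all implied constants are absolute.

\section{A family of genus-$4$ curves with split Jacobians}\label{S:family}

Let $Y$ be the space of triples $(r,s,a)\in\mathbf A^2\times\PP^1$ for which the
seven points $\pm1,\pm r,\pm s,a$ are distinct. The involution
$\gamma(r,s,a)=(-r,-s,a)$ acts freely on $Y$. The quotient $X=Y/\gamma$ has
coordinates $\rho=r/s$, $\sigma=s^2$, and $a$, and $\#X(\Fq)=q^3+O(q^2)$. Put
\[ f_1=(x-1)(x^2-r^2),\qquad f_2=(x+1)(x^2-s^2). \]
To a point of $X$ we attach four elliptic curves:
\begin{align*}
E_1&\colon y^2=(x-a)f_1, & E_3&\colon y^2=u(u-1)(u-r^2)(u-s^2),\\
E_2&\colon y^2=(x-a)f_2, & E_4&\colon y^2=(u-1)(u-r^2)(u-s^2).
\end{align*}
Here and below, the factor $x-a$ is omitted when $a=\infty$.

Fix a nonsquare $\nu\in\Fq$. A \emph{parameter} is a point of $X(\Fq)$ together
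with a pair $\eta_1,\eta_2\in\{1,\nu\}$. It determines the curve
\[ D\colon\quad w^2=\eta_1(x-a)f_1,\qquad z^2=\eta_2(x-a)f_2 . \]

\begin{proposition}
The curve $D$ has genus $4$. Its Jacobian is isogenous to the product of the
quadratic twists of $E_1,E_2,E_3,E_4$ by
$\eta_1,\eta_2,\eta_1\eta_2,\eta_1\eta_2$, respectively.
\end{proposition}

\begin{proof}
By~\cite[Theorem~2.1]{Howe16}, the genus is $4$, and the Jacobian is isogenous to
the product of the first two twists and the Jacobian of
$y^2=\eta_1\eta_2f_1f_2$. Since $f_1f_2=(x^2-1)(x^2-r^2)(x^2-s^2)$, the maps
$(x,y)\mapsto(x^2,xy)$ and $(x,y)\mapsto(x^2,y)$ split the last factor.
\end{proof}

Write the number of points on the $i$-th twist as $q+1+\tau_i\sqrt q$. Then
$|\tau_i|\le2$ and
\begin{equation}\label{E:count}
\#D(\Fq)=q+1+(\tau_1+\tau_2+\tau_3+\tau_4)\sqrt q .
\end{equation}

We use $\ell$-adic sheaves with $\ell=2$, and we identify
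$\overline{\mathbf Q}_\ell$ with $\mathbf C$. Let $\cV_i$ be the sheaf of first
cohomology groups of the curves $E_i$, normalized to have weight $0$ by means of
the positive square root of $q$. For a vector $k=(k_1,k_2,k_3,k_4)$ of
non-negative integers, put $|k|=\sum k_i$ and $n(k)=\prod(k_i+1)$. We call $k$
\emph{admissible} if
\[ k_1\equiv k_2\equiv k_3+k_4 \pmod 2 . \]
For admissible $k$ we set
\[ L_k=\bigotimes_{i=1}^4\Sym^{k_i}\cV_i,\qquad
   S(k)=\sum_{P\in X(\Fq)}\Tr(\Fr_P\mid L_k). \]
The sheaf $L_k$ is self-dual, pure of weight $0$, and of rank $n(k)$. It is lisse
on all of $X$, including $a=\infty$, because replacing $x-a$ by $1-x/a$ twists
$E_1$ and $E_2$ by the same character and $k_1+k_2$ is even.

Define polynomials $U_j$ by $U_j(2\cos\theta)=\sin((j+1)\theta)/\sin\theta$.
Summing first over $\eta_1$ and $\eta_2$, we find that
\begin{equation}\label{E:twists}
\sum_{\text{parameters}}\ \prod_{i=1}^4U_{k_i}(\tau_i)=
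\begin{cases}4(-1)^{|k|}S(k)&\text{if $k$ is admissible,}\\
0&\text{otherwise.}\end{cases}
\end{equation}
The next three sections are devoted to the following estimate.

\begin{theorem}\label{T:sums}
Let $K\ge1$, let $k$ range over the nonzero admissible vectors with entries at
most $K$, and suppose that $0\le c_k\le n(k)$. Then
\[ \sum_k c_k(-1)^{|k|}S(k)\ge
   -O\bigl(K^{12}q^{3/2}+K^8q^2+K^3q^{5/2}\bigr). \]
\end{theorem}

\section{Degenerations of the family}\label{S:boundary}

Take homogeneous coordinates $(r:s:t:a)$ on $\PP^3$, our earlier coordinates
being those with $t=1$. Consider the sixteen hyperplanes $u=0$ and $u=\pm v$,
where $u$ and $v$ are distinct coordinates. This is the reflection arrangement of
type $B_4$. Its irreducible flats are of two kinds. The first are the coordinate
subspaces, which we name by listing the coordinates that vanish: $[r]$, $[rt]$,
$[rta]$, and so on. The second are the flats on which two, three, or four
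coordinates agree up to specified signs, such as $[a=t=-r]$.

Blow up the irreducible flats that are points, and then those that are lines.
The result $\Yb$ is the minimal wonderful model of De Concini and
Procesi~\cite{DP}. It is smooth and projective over $\ZZ[1/2]$. The preimage of
the arrangement is a relative divisor with strict normal crossings, with one
component for each irreducible flat; we give the component the name of the flat.
Two components meet exactly when
\begin{itemize}
\item one flat contains the other, or
\item the flats involve disjoint sets of coordinates and are not both coordinate
subspaces.
\end{itemize}
The components other than $[a]$ and $[rst]$ will be called \emph{boundary
divisors}. The complement of their union is $Y$, in which $[a]$ and $[rst]$ are
the loci $a=0$ and $a=\infty$. We stratify $\Yb$ according to the set of boundary
divisors through a point.

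\begin{lemma}\label{L:extend}
Suppose that $A_1+A_2+A_3=0$, where the $A_j$ are forms of the same degree whose
zeros lie in the arrangement. Then $A_1/A_2$ extends to a morphism
$\Yb\to\PP^1$.
\end{lemma}

\begin{proof}
Near a point $P$, each $A_j$ is a unit times a monomial in local equations for
the components through $P$. After we remove the common factor, the relation
forces the three monomials to be pairwise coprime. If two of them vanished at
$P$, then so would the third, and it would lie in the ideal generated by the
other two. That is impossible for coprime monomials.
\end{proof}

Over $Y$, each $E_i$ is a quadratic twist of a Legendre curve
$y^2=x(x-1)(x-\lambda_i)$. We may take $\lambda_i=-A_1/A_2$, where
$(A_1,A_2,A_3)$ is the following triple with sum zero:
\begin{align*}
i=1&:\quad 2r(a-t),&&(a+r)(t-r),&&-(a-r)(t+r);\\
i=2&:\quad 2s(a+t),&&-(a+s)(t+s),&&(a-s)(t-s);\\
i=3&:\quad s^2(t^2-r^2),&&r^2(s^2-t^2),&&t^2(r^2-s^2);\\
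i=4&:\quad t^2-r^2,&&s^2-t^2,&&r^2-s^2.
\end{align*}
By Lemma~\ref{L:extend}, the $\lambda_i$ are morphisms on $\Yb$. For $P\in\Yb$
put
\[ T(P)=\{i:\lambda_i(P)\in\{0,1,\infty\}\}. \]
The \emph{type} of a divisor is the value of $T$ at its generic point, so that
$T(P)$ is the union of the types of the boundary divisors through $P$. An index
$i$ belongs to the type of a divisor exactly when the three forms in row $i$ do
not all vanish to the same order along the flat. This gives
Table~\ref{Tab:types}.

\begin{table}[ht]
\begin{tabular}{ll@{\qquad}ll}
\toprule
Type & Divisors & Type & Divisors\\
\midrule
$1$ & $[a=\pm r]$, $[a=t]$, $[a=-t=\pm r=\pm s]$ & $13$ & $[r]$\\
$2$ & $[a=\pm s]$, $[a=-t]$, $[a=t=\pm r=\pm s]$ & $23$ & $[s]$\\
$3$ & $[t]$, $[ra]$, $[sa]$ & $14$ & $[sta]$\\
$4$ & $[rt]$, $[st]$, $[rsa]$ & $24$ & $[rta]$\\
$12$ & $[r=\pm s=\pm t]$ & $123$ & $[ta]$\\
$34$ & $[r=\pm s]$, $[a=t=\pm r]$, $[a=-t=\pm s]$ & $124$ & $[rs]$\\
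$1234$ & $[a=\pm r=\pm s]$, $[a=-t=\pm r]$, $[a=t=\pm s]$ & $134$ & $[r=\pm t]$\\
 & & $234$ & $[s=\pm t]$\\
\bottomrule
\end{tabular}
\medskip
\caption{The boundary divisors. We write $13$ for $\{1,3\}$, and so on.}
\label{Tab:types}
\end{table}

The function $\rho=r/s$ is also a morphism on $\Yb$. Over
$\Omega=\PP^1\setminus\{0,\pm1,\infty\}$ it is smooth on every stratum, since it
is a ratio of two of the homogeneous coordinates there. So for $\rho\in\Omega$
the fiber $\Yb_\rho$ is a normal crossings compactification of $Y_\rho$. The
fiber over $0$ is
\[ F_0=[r]\cup[ra]\cup[rt]\cup[rta], \]
and its components have types $13$, $3$, $4$, and $24$.

\section{Interlude on weights}\label{S:weights}

Cohomology is taken over $\overline{\mathbf F}_q$, Frobenius is geometric, and
$W_w$ denotes the part of weight at most $w$. We use three groups of standard
results.

\smallskip
\emph{Weights}~\cite[\S\S3.3--3.4]{Deligne}. If a sheaf has weights $\le w$, then
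its $H^i_c$ has weights $\le w+i$. If a lisse sheaf on a smooth variety has
weights $\ge w$, then its $H^i$ has weights $\ge w+i$. On a smooth variety, a
mixed lisse sheaf has a weight filtration by lisse subsheaves, and a pure lisse
sheaf is geometrically semisimple.

\smallskip
\emph{Intermediate extensions}~\cite[\S\S2.1, 4.2, 5.3--5.4]{BBD}. Let
$j\colon Z\to\overline Z$ be the complement of a normal crossings divisor in a
smooth variety of dimension $e$. Let $L$ be lisse and pure of weight $0$ on $Z$,
and put $\cI=j_{!*}(L[e])[-e]$. The cohomology sheaf $\cH^b(\cI)$ has weights
$\le b$, and for $b>0$ its support has codimension greater than $b$. If
$\overline Z$ is proper, then $W_iH^i(Z,L)$ is the image of
$H^i(\overline Z,\cI)$. The formation of $\cI$ is \'etale local and commutes with
external tensor products.

\smallskip
\emph{Tameness}~\cite[Exp.~XIII]{SGA1}, \cite[\S4.7]{Katz}. Let $S$ be smooth of
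finite type over $\ZZ[1/2]$, and let $Z$ be the complement of a relative normal
crossings divisor in a smooth proper $S$-scheme. Every lisse sheaf on $Z$ is tame
along the divisor, and its higher direct images on $S$ are lisse and commute with
base change. A tame lisse sheaf on a geometric fiber lifts to characteristic $0$
with the same Betti numbers. The sum of these is therefore at most the rank times
a constant that depends only on $Z/S$. We need this for only finitely many $Z/S$.

\smallskip
Fix an admissible $k$. Write $L$ for the pullback of $L_k$ to $Y$, and $\cI$ for
its intermediate extension to $\Yb$. The sheaves $\cH^b=\cH^b(\cI)$ are lisse and
tame on each stratum. On each stratum, let $\cT^b$ be the quotient of $\cH^b$ of
the top possible weight $b$. The lemmas of this section also hold, with the same
proofs, for the surfaces $\Yb_\rho$ with $\rho\in\Omega$.

\subsection{Restriction to a degenerate fiber}

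\begin{lemma}\label{L:fiber}
Let $g\colon\Yb\to\overline S$ be a surjective morphism of projective varieties.
Let $S$ be an open set containing $g(Y)$, and suppose that $R^i=R^i(g|_Y)_*L$ is
lisse on $S$. Let $F$ be the fiber of $g$ over a rational point of
$\overline S$. Then, up to semisimplification, the image of $W_iH^i(Y,L)$ in
$H^0(S,R^i)$ is a Frobenius submodule of the weight-$i$ part of
\[ \bigoplus_{Z}\bigoplus_b H^{i-b}_c(Z,\cT^b), \]
where $Z$ runs over the intersections of $F$ with the strata. If $F$ is stable
under $\gamma$, the same holds for the $\gamma$-invariant classes on both sides.
\end{lemma}

\begin{proof}
Every class in $W_iH^i(Y,L)$ comes from $H^i(\Yb,\cI)$. Suppose that a class in
the latter group restricts to zero on $F$. By proper base change it vanishes over
an \'etale neighborhood of $g(F)$, so the section of the lisse sheaf $R^i$ that
it defines is zero. The image in question is therefore a subquotient of
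$H^i(F,\cI)$, and it is pure of weight $i$. Now $H^i(F,\cI)$ is filtered by
subquotients of the groups $H_c^{i-b}(Z,\cH^b)$, and the part of $\cH^b$ of
weight less than $b$ contributes only weights less than $i$.
\end{proof}

\subsection{Stalks at the boundary}

Let $P$ be a closed point on exactly $m\ge1$ boundary divisors. On the
henselization at $P$, the sheaf $L$ corresponds to a representation $V$ of the
tame local fundamental group. The inertia subgroup $I$ is the product of $m$
procyclic groups $I_\Delta$, one for each boundary divisor $\Delta$ through $P$.
At each cusp the Legendre curve is a quadratic twist of a Tate curve, so
\begin{equation}\label{E:local}
V=\chi\otimes V'\otimes\bigotimes_{i\in T(P)}\Sym^{k_i}M_i .
\end{equation}
Here $\chi$ is a character of order at most $2$. The factor $V'$ is unramified
and pure of weight $0$, and comes from the Legendre curves with $i\notin T(P)$.
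Each $M_i$ is the normalized cohomology of a Tate curve. It has weights $-1$ and
$1$, with Frobenius eigenvalues $q^{\mp1/2}$ if $P$ is rational, and it carries a
nilpotent operator $N_i\ne0$ that lowers weights by $2$. A generator of
$I_\Delta$ acts on $M_i$ as $\exp(e_{\Delta,i}N_i)$, where $e_{\Delta,i}$ is
positive if $i$ belongs to the type of $\Delta$ and is zero otherwise.

\begin{lemma}\label{L:H0}
Let $Z\subset Y$ be a smooth geometrically connected curve. Suppose that at some
puncture of $Z$, exactly one of the $\lambda_i$ with $k_i>0$ takes a value in
$\{0,1,\infty\}$. Then $H^0(Z,L)=0$.
\end{lemma}

\begin{proof}
Global sections have weight $0$, while the inertia invariants at the puncture
have weight $-k_i$.
\end{proof}

\begin{definition}
The \emph{clusters} at $P$ are the parts of the finest partition of $T(P)$ for
which the type of each boundary divisor through $P$ lies in a single part. A set
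of indices is \emph{nonresonant} if it is $\{i\}$ with $k_i\ge3$, or $\{i,j\}$
with $|k_i-k_j|\ge3$.
\end{definition}

The next lemma is a crude $\ell$-adic substitute for the description of these
stalks in Hodge theory by Cattani, Kaplan, and Schmid~\cite{CKS} and by Kashiwara
and Kawai~\cite{KK}.

\begin{lemma}\label{L:stalk}
With notation as above, the following statements hold.
\begin{enumerate}
\item[(a)] The stalk $\cH^b_P$ is zero if $\chi$ is ramified. In all cases it has
a filtration of bounded length by subquotients of Tate twists of $V$. Hence
$\cT^b_P=0$ unless $b\equiv\sum_{i\in T(P)}k_i\pmod2$, and
$\dim\cT^b_P\ll n(k)/(k_i+1)$ for every $i\in T(P)$.
\item[(b)] We have $\dim\cT^b_P\ll\beta\dim V'$, where $\beta$ is the number of
irreducible summands of dimension at most $3$ in the representation
$\bigotimes_{i\in T(P)}\Sym^{k_i}$ of $\mathrm{SL}_2$.
\item[(c)] If some cluster at $P$ is nonresonant, then $\cT^b_P=0$ for all $b$.
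\item[(d)] If $P$ lies on a divisor of nonresonant type, then $\cT^0_P=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $j\colon Y\to\Yb$ be the inclusion, and let $Q$ be the cone of
$\cI\to Rj_*L$. Shifted by $\dim Y$, the complex $Q$ is a perverse sheaf
supported on the boundary. So $Q$ has no cohomology in degrees $\le0$, and
$\cH^1(Q)$ has no sections supported in codimension $2$. At the generic point of
$\Delta$, the sheaf $\cH^1(Q)$ is $H^1(I_\Delta,V)$. It follows that the map
$\cH^b_P\to H^b(I,V)$ is injective for $b\le1$, and that for $b=2$ its kernel is
a subquotient of
\begin{equation}\label{E:kernel}
\bigoplus_{\Delta\ni P}H^1(I_\Delta,V)^I .
\end{equation}
Also $\cH^2_P=0$ unless $m=3$, and $\cH^b=0$ for $b>2$. The cohomology of $I$ and
of $I_\Delta$ is computed by Koszul complexes, and each weight space of $V$ has
dimension at most $n(k)/(k_i+1)$ for $i\in T(P)$. This proves (a).

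From now on we may assume that $\chi$ is unramified. The product $\delta$ of the
generators of the $I_\Delta$ acts as $\exp N$, where $N$ is a combination of all
the $N_i$ with positive coefficients. So $N$ has $\beta\dim V'$ Jordan blocks of
size at most $3$. A block of size $h$ contributes weight $1-h$ to $\ker N$ and
weight $h-1$ to $\coker N$. By the Hochschild--Serre spectral sequence for
$\langle\delta\rangle\subset I$, the group $H^b(I,V)$ is filtered by boundedly
many subquotients of $(\ker N)(-b)$ and $(\coker N)(-b)$. Only blocks of size
$b+1$ contribute to its weight-$b$ part. When $m=3$, each summand
of~\eqref{E:kernel} is a subquotient of
$H^1(I_\Delta\times\langle\delta\rangle,V)$. By the same reasoning, only blocks
of size $1$ contribute to the weight-$2$ part of that group. This proves (b).

Each Tate parameter is a unit times a monomial in the local equations of the
boundary. Replacing the unit by its value at $P$ does not change $M_i$, because
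the ratio has $\ell$-power roots of all orders in the henselization. Thus,
\'etale locally, $L$ is an external tensor product of pure sheaves of the
form~\eqref{E:local}, one for each cluster, and of a geometrically constant pure
sheaf. By the K\"unneth formula and the bound on the weights of the stalks,
$\bigoplus_b\cT^b_P$ is the tensor product of the corresponding spaces for the
factors. For a nonresonant cluster we have $\beta=0$, so (c) follows from (b).

For (d), let $\Delta$ be the divisor. Filter $V^{I_\Delta}$ by the weight coming
from the tensor factors indexed by the type of $\Delta$. These weights are all
negative. On the graded pieces $N$ acts only through the remaining factors, and
there its kernel has weights $\le0$. So $V^I$ has negative weights.
\end{proof}

\begin{lemma}\label{L:three}
Let $Z$ be a curve in a boundary stratum, isomorphic to $\PP^1$ minus at most
three points. Suppose that all the $\lambda_i$ are constant on $Z$. Then
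$H^1_c(Z,\cT^b)$ has weights $\le b$.
\end{lemma}

\begin{proof}
By~\eqref{E:local} and purity, $\cT^b|_Z$ is geometrically a direct sum of
characters of order at most $2$. Such a character ramifies at an even number of
points, hence at no more than two. Its direct image on $\PP^1$ therefore has no
$H^1$. So $H^1_c(Z,\cT^b)$ is a quotient of the sum of the inertia invariants at
the punctures, and these have weights $\le b$.
\end{proof}

\begin{lemma}\label{L:gamma}
The involution $\gamma$ fixes $[rs]$ and $[ta]$ pointwise. It acts on the stalks
of $\cH^b$ as $(-1)^{k_3}$ along $[rs]$, and as $(-1)^{k_4}$ along $[ta]$.
\end{lemma}

\begin{proof}
The first statement is clear from the construction of $\Yb$. In the quotient by
$\gamma$, the two divisors become $\sigma=0$ and $\sigma=\infty$. Take $\rho$ and
$a$ generic. At $\sigma=0$ the curves $E_1,E_2,E_4$ are semistable, and the
substitution $u=\sigma v$ shows that $E_3$ is the twist by $\sigma$ of a curve
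with good reduction. At $\sigma=\infty$ the curve $E_3$ is semistable, while
$E_1,E_2,E_4$ are twists by $\sigma$ of semistable curves. The local monodromies
of $L_k$ on $X$ are therefore unipotent operators multiplied by $(-1)^{k_3}$ and
by $(-1)^{k_1+k_2+k_4}=(-1)^{k_4}$. These monodromies lift $\gamma$ and commute
with $I$, so they induce its action on the subquotients in
Lemma~\ref{L:stalk}(a). An involution with a single eigenvalue is a scalar.
\end{proof}

\section{Cancellation in the trace sums}\label{S:sums}

In this section $k$ is a nonzero admissible vector with entries at most $K$. We
call an entry \emph{small} if it is at most $2$. Put
\[ H^i(k)=H^i(X,L_k)=H^i(Y,L)^\gamma . \]
This space has weights $\ge i$ and dimension $O(n(k))$. Each type $\{i\}$ occurs
in Table~\ref{Tab:types}, so $H^0(k)=0$ by Lemma~\ref{L:H0}. The trace formula
and Poincar\'e duality give $S(k)=q^3\sum_i(-1)^i\Tr(\Fr^{-1}\mid H^i(k))$.
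Therefore
\begin{multline}\label{E:trace}
S(k)=q^3\Tr\bigl(\Fr^{-1}\mid W_2H^2(k)\bigr)\\
+O\bigl(q^{5/2}\dim W_1H^1(k)+q^2\dim H^1(k)+q^{3/2}n(k)\bigr).
\end{multline}

\subsection{Cohomology in degree one}

\begin{proposition}\label{P:H1}
We have
\[ \sum_k n(k)\dim H^1(k)\ll K^6\quad\text{and}\quad
   \sum_k n(k)\dim W_1H^1(k)\ll K^3. \]
\end{proposition}

\begin{proof}
Let $\pi\colon Y\to B$ be the projection to the space of pairs $(r,s)$. Its
fibers are lines with six punctures, of types $1$ and $2$. Write
$L=\cF\otimes\pi^*\cG$, where
\[ \cF=\Sym^{k_1}\cV_1\otimes\Sym^{k_2}\cV_2,\qquad
   \cG=\Sym^{k_3}\cV_3\otimes\Sym^{k_4}\cV_4 . \]
The functions $\lambda_3$ and $\lambda_4=\rho^2\lambda_3$ are algebraically
independent, and the monodromy of the Legendre family is Zariski dense in
$\mathrm{SL}_2$. So the sheaves $\cG$ are geometrically irreducible and pairwise
non-isomorphic.

If $(k_1,k_2)\ne(0,0)$, then $\pi_*L=0$ by Lemma~\ref{L:H0}, and
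$H^1(Y,L)=H^0(B,R^1\pi_*\cF\otimes\cG)$. The dimension of this space is at most
the multiplicity of $\cG$ in $R^1\pi_*\cF$. Hence
\[ \sum_{k_3,k_4}(k_3+1)(k_4+1)\dim H^1(k)\le\rank R^1\pi_*\cF
   =4(k_1+1)(k_2+1). \]
If $k_1=k_2=0$ we use $\dim H^1(k)\ll n(k)$ instead. These two bounds give the
first estimate. They also give the second, once we show that $W_1H^1(Y,L)=0$ in
the following two cases.

\emph{Case 1: $k_1,k_2\ge3$.} By Lemma~\ref{L:extend}, the pair
$(r/t,\,(r-t)/(s-t))$ defines a morphism $\Yb\to\PP^1\times\PP^1$, and this
morphism extends $\pi$. We apply Lemma~\ref{L:fiber} to its fiber over $(1,-1)$.
The fiber is a chain of three lines. The middle one lies in $[r=s=t]$, and the
outer ones lie in the two divisors $[r=s=t=\pm a]$. On the whole chain
$\lambda_3=\lambda_4=-1$, so $T(P)\subset\{1,2\}$.

Then $\cT^1_P=0$, by Lemma~\ref{L:stalk}(b) if $T(P)$ has one element and by
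parity if it has two. By Lemma~\ref{L:stalk}(d), $\cT^0$ vanishes on the outer
lines. What remains of the middle line has two punctures, and it contributes
nothing of weight $1$ by Lemma~\ref{L:three}. Since $\pi_*L=0$, we conclude that
$W_1H^1(Y,L)=0$.

\emph{Case 2: $k_1=k_2=0$ and $k_3,k_4\ge3$.} We apply Lemma~\ref{L:fiber} to
$\rho$ and $F_0$. Each $\Yb_\rho$ meets $[t]$, so $\rho_*L=0$ by
Lemma~\ref{L:H0}. All components of $F_0$ have nonresonant type, so $\cT^0=0$ on
$F_0$. For $P\in F_0$, the set $T(P)$ contains one or both of $3$ and $4$. So
again $\cT^1_P=0$, by Lemma~\ref{L:stalk}(b) or by parity.
\end{proof}

\begin{proposition}\label{P:surface}
Suppose that $(k_1,k_2)\neq(0,0)$, and let $\rho$ be a closed point of $\Omega$.
Then $\dim W_1H^1(Y_\rho,L)\ll n(k)/(k_i+1)$ for $i=3$ and for $i=4$. If
$k_3,k_4\ge3$, then $W_1H^1(Y_\rho,L)^\gamma=0$.
\end{proposition}

\begin{proof}
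The fibers of $t/s$ on $Y_\rho$ are fibers of $\pi$, and $L$ has no sections on
them. So Lemma~\ref{L:fiber}, applied to $t/s\colon\Yb_\rho\to\PP^1$, controls
all of $W_1H^1(Y_\rho,L)$. The fiber over $0$ is cut out by $[t]$ and $[ta]$, of
types $3$ and $123$. The fiber over $\infty$ is cut out by $[rsa]$ and $[rs]$, of
types $4$ and $124$. The first statement now follows from
Lemma~\ref{L:stalk}(a).

Suppose that $k_3,k_4\ge3$. On $\Yb_\rho$, the other boundary divisors that meet
these two fibers all have type $1$ or $2$. So Lemma~\ref{L:stalk}(c) shows that
on these fibers every $\cT^b$ vanishes away from $[ta]$ and $[rs]$. If $k_3$ is
odd we use the fiber over $\infty$, where there are no $\gamma$-invariants by
Lemma~\ref{L:gamma}.

If $k_3$ is even we use the fiber over $0$. On the line $[ta]\cap\Yb_\rho$ we
have $T(P)=\{1,2,3\}$, so $\cT^1=0$ by parity. This line meets the other boundary
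divisors in three points, given by $[t]$ and $[a=\pm t]$, and $\lambda_4=\rho^2$
is constant on it. By Lemma~\ref{L:three}, $\cT^0$ contributes nothing of
weight~$1$.
\end{proof}

\subsection{Cohomology in degree two}

Let $R^i$ be the $\gamma$-invariant part of $R^i(\rho|_Y)_*L$. It is lisse and
tame on the affine curve $\Omega$, and we have an exact sequence
\begin{equation}\label{E:leray}
0\to H^1(\Omega,R^1)\to H^2(k)\to H^0(\Omega,R^2)\to0 .
\end{equation}
The group $H^1(\Omega,R^1/W_1R^1)$ has weights $\ge3$, so
\begin{equation}\label{E:R1}
\dim W_2H^1(\Omega,R^1)\ll\rank W_1R^1 .
\end{equation}

\begin{proposition}\label{P:crude}
For every $k$ we have $\dim W_2H^2(k)\ll K^2$.
\end{proposition}

\begin{proof}
If two entries of $k$ are small, then $n(k)\ll K^2$ and there is nothing to
prove. Otherwise Proposition~\ref{P:surface} gives $\rank W_1R^1\ll K^2$. By
\eqref{E:leray}, \eqref{E:R1}, and Lemma~\ref{L:fiber}, it is enough to find a
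fiber of $\rho$ in the boundary on which all the $\cT^b$ have rank $O(K^2)$.

If no entry is small, we take $F_0$ and use Lemma~\ref{L:stalk}(b). When $T(P)$
has $1$, $2$, $3$, or $4$ elements, the Clebsch--Gordan rule shows that $\beta$
is $0$, $O(1)$, $O(1)$, or $O(K)$, respectively. In each case
$\beta\dim V'\ll K^2$.

If $k_j$ is the only small entry, then by Lemma~\ref{L:stalk}(a) any fiber with
no component of type $\{j\}$ will do. For $j=1,2$ we take $F_0$. For $j=3,4$ we
take the fiber over $1$, whose components are $[r=s]$, $[r=s=\pm t]$,
$[r=s=\pm a]$, and $[r=s=\pm t=\pm a]$.
\end{proof}

This bound is too weak to use for all $k$. For most $k$ we will determine the
sign of the trace, and ignore its size. Call $k$ \emph{generic} if it has no
small entry and
\[ |k_1-k_3|\ge3,\qquad |k_2-k_4|\ge3 . \]

\begin{proposition}\label{P:generic}
Let $k$ be generic. If $|k|$ is odd, then $W_2H^2(k)=0$. If $|k|$ is even, then
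every eigenvalue of Frobenius on $W_2H^2(k)$ is equal to $q$.
\end{proposition}

\begin{proof}
By Proposition~\ref{P:surface} we have $W_1R^1=0$, so $W_2H^2(k)$ injects into
$H^0(\Omega,R^2)$. We apply Lemma~\ref{L:fiber} to $F_0$. The components of $F_0$
have nonresonant types, so $\cT^0=0$ on $F_0$.

Table~\ref{Tab:curves} lists the curves in which $F_0$ meets a boundary divisor
that is not one of its components and whose type has more than one element. It is
obtained from Table~\ref{Tab:types} and the incidence rule in
Section~\ref{S:boundary}. Each of these curves is a projective line and meets
exactly three further boundary divisors, in rational points that we call
\emph{triple points}.

\begin{table}[ht]
\begin{tabular}{lll}
\toprule
Curve & Generic $T$ & Further boundary divisors\\
\midrule
$[ra]\cap[s=\epsilon t]$ & $234$ & $[r]$, $[a=\pm r]$\\
$[rta]\cap[a=t=\epsilon r]$ & $234$ & $[a=t]$, $[a=\epsilon r]$, $[r=\epsilon t]$\\
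$[rt]\cap[r=\epsilon t]$ & $134$ & $[rta]$, $[a=\pm s]$\\
$[r]\cap[a=-t=\epsilon s]$ & $134$ & $[a=-t]$, $[a=\epsilon s]$, $[s=-\epsilon t]$\\
\midrule
$[r]\cap[s=\epsilon t]$ & $1234$ & $[ra]$, $[\pm a=t=\epsilon s]$\\
$[r]\cap[a=t=\epsilon s]$ & $1234$ & $[a=t]$, $[a=\epsilon s]$, $[s=\epsilon t]$\\
$[rta]\cap[r=\epsilon t]$ & $1234$ & $[rt]$, $[\pm a=t=\epsilon r]$\\
$[rta]\cap[a=-t=\epsilon r]$ & $1234$ & $[a=-t]$, $[a=\epsilon r]$, $[r=-\epsilon t]$\\
$[r]\cap[rs]$ & $1234$ & $[rsa]$, $[a=\pm t]$\\
$[rta]\cap[ta]$ & $1234$ & $[t]$, $[a=\pm t]$\\
\bottomrule
\end{tabular}
\medskip
\caption{The curves in $F_0$ that can contribute. Here $\epsilon=\pm1$.}
\label{Tab:curves}
\end{table}

At a point of $F_0$ on none of these curves, every cluster is a singleton, or
$\{1,3\}$, or $\{2,4\}$. All the $\cT^b$ vanish there by Lemma~\ref{L:stalk}(c).

Let $Z$ be one of the listed curves with its triple points removed. In the first
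four rows $\cT^1|_Z=0$ by parity, because $k_1+k_3+k_4$ and $k_2+k_3+k_4$ are
even. In the other rows every $\lambda_i$ is constantly equal to a cusp, so
$H^1_c(Z,\cT^1)$ has no weight-$2$ part by Lemma~\ref{L:three}.

Only the stalks $\cT^2_P$ at triple points remain. The tables show that
$T(P)=\{1,2,3,4\}$ at each such point. If $|k|$ is odd, these stalks vanish by
parity, and we are done.

Suppose that $|k|$ is even. Then $k_1$ and $k_2$ are even and
$k_3\equiv k_4\pmod 2$. So the character in~\eqref{E:local} is
$\chi=(\chi_3\chi_4)^{k_3}$, where $\chi_i$ is the quadratic character by which
$E_i$ differs from a Tate curve near $P$. By Lemma~\ref{L:stalk}(a), the stalk
$\cT^2_P$ is zero if $\chi$ is ramified, and otherwise its only possible
Frobenius eigenvalue is $\chi(\Fr)q$. This finishes the proof when $k_3$ is even.

When $k_3$ and $k_4$ are odd, the points on $[rs]$ and $[ta]$ contribute no
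$\gamma$-invariants, by Lemma~\ref{L:gamma}. With $t=1$, every other triple point
has $(r^2,s^2)=(0,1)$ or $(1,\infty)$. In the first case $E_3$ and $E_4$ reduce
to
\[ y^2=u^2(u-1)^2\quad\text{and}\quad y^2=u(u-1)^2 . \]
In the second case their twists by $-1$ reduce, after we divide by $s^2$, to
\[ y^2=u(u-1)^2\quad\text{and}\quad y^2=(u-1)^2 . \]
Viewed as double covers of $\PP^1$ branched along binary quartics, all four are
nodal curves with rational nodes and rational branches. So in both cases
$\chi_3=\chi_4$, and $\chi$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sums}]
Multiply~\eqref{E:trace} by $c_k(-1)^{|k|}$ and sum over $k$. We have
$\sum n(k)^2\ll K^{12}$, so by Proposition~\ref{P:H1} the error terms contribute
$O(K^3q^{5/2}+K^6q^2+K^{12}q^{3/2})$.

By Proposition~\ref{P:generic}, the first term of~\eqref{E:trace} makes a
non-negative contribution when $k$ is generic. The same holds when
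$(k_2,k_1,k_3,k_4)$ is generic, because the automorphism
$(r,s,a)\mapsto(s,r,-a)$ exchanges $E_1$ and $E_2$ and preserves $E_3$ and $E_4$.

Each remaining $k$ either has a small entry, or satisfies two independent
conditions of the form $|k_i-k_j|\le2$. There are $O(K^3)$ vectors of the first
kind, with $n(k)\ll K^3$, and $O(K^2)$ of the second, with $n(k)\ll K^4$. By
Proposition~\ref{P:crude}, together they contribute $O(K^6\cdot K^2q^2)$.
\end{proof}

\section{Genus-$4$ curves with small defect}\label{S:defect}

Theorem~\ref{T:sums} is one-sided, so we must detect curves with many points by a
polynomial whose coefficients in the basis $\prod U_{k_i}(\tau_i)$ are
non-negative. We adapt the standard polynomial from the linear programming bounds
of coding theory~\cite{MRRW}.

For $m\ge1$ put
\[ g_m=\sum_{j=0}^{m-1}\sin\Bigl(\frac{(j+1)\pi}{m+1}\Bigr)U_j,\quad
 \mu=2\cos\frac{\pi}{m+1},\quad
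 \omega=\frac{m+1}2,\quad \delta=\frac1{(m+1)^2}, \]
and define
\[ \Phi=\frac{\tau_1+\tau_2+\tau_3+\tau_4-4\mu+\delta}{\delta\,\omega^4}\,
   \prod_{i=1}^4g_m(\tau_i)^2=\sum_kc_k\prod_{i=1}^4U_{k_i}(\tau_i). \]
Only vectors $k$ with entries less than $2m$ occur in the sum.

\begin{lemma}\label{L:test}
We have $c_0=1$ and $0\le c_k\le27\,n(k)$. On $[-2,2]^4$ we have
$\Phi\ll m^{12}$, and $\Phi>0$ only if $\sum\tau_i>8-41/m^2$.
\end{lemma}

\begin{proof}
The $U_j$ are the irreducible characters of $\mathrm{SU}(2)$. So they are
orthonormal, they satisfy $|U_j|\le j+1$, and their products are non-negative
combinations of them. The squared norm of $g_m$ is $\omega$. Hence the
coefficient of $U_j$ in $g_m^2$ lies between $0$ and $(j+1)\omega$, and it equals
$\omega$ for $j=0$.

The recurrence $\tau U_j=U_{j-1}+U_{j+1}$ gives
\[ (\tau-\mu)g_m^2=\sin\Bigl(\frac\pi{m+1}\Bigr)U_m\,g_m . \]
The character $U_j$ occurs in $U_mU_h$ for at most $j+1$ values of $h$, each time
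with multiplicity one. So the coefficient of $U_j$ in $(\tau-\mu)g_m^2$ lies
between $0$ and $(j+1)\pi/(m+1)=2\pi\delta\omega(j+1)$, and it is $0$ for $j=0$.
It follows that $c_0=1$ and $0\le c_k\le(1+8\pi)n(k)$.

Finally, $\Phi\le\sum c_kn(k)\ll m^{12}$, and
$4\mu-\delta\ge8-(4\pi^2+1)/(m+1)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Suppose that $\kappa q^{1/4}\le d\le\sqrt q$, and let
$m=\lceil(41\sqrt q/d)^{1/2}\rceil$. Then $m\ll\kappa^{-1/2}q^{1/8}$ and
$q\ge\kappa^4$. By~\eqref{E:twists}, Lemma~\ref{L:test}, and
Theorem~\ref{T:sums},
\[ \sum_{\text{parameters}}\Phi(\tau_1,\tau_2,\tau_3,\tau_4)\ge
   4q^3-O\bigl(m^{12}q^{3/2}+m^8q^2+m^3q^{5/2}\bigr). \]
If $\kappa$ is large enough, the right side is at least $q^3$. Since
$\Phi\ll m^{12}$, the number of parameters at which $\Phi>0$ is
$\gg q^3/m^{12}\gg d^6$. For each of them, \eqref{E:count} gives
\[ \#D(\Fq)>q+1+8\sqrt q-41\sqrt q/m^2\ge q+1+8\sqrt q-d . \]

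Each isomorphism class arises from $O(1)$ parameters. Indeed, a genus-$4$ curve
has boundedly many automorphisms, hence boundedly many Klein four-groups of
automorphisms. Each such group with quotient $\PP^1$ determines the branch points
up to $\mathrm{PGL}_2$. Once these are labeled $\pm1,\pm r,\pm s,a$, the
involution $x\mapsto-x$ is determined, and there are at most two choices for the
coordinate $x$.

This proves the second statement of the theorem. The first follows on taking
$d=\kappa q^{1/4}$ when $q\ge\kappa^4$, and it is trivial for smaller $q$.
\end{proof}

\begin{remark}\label{R:barrier}
The variety $X$ has Euler characteristic $-16$, so
$\dim H^1(k)+\dim H^3(k)\ge16\,n(k)$. In view of Proposition~\ref{P:H1}, the term
$K^{12}q^{3/2}$ in Theorem~\ref{T:sums} reflects the true size of the middle
cohomology. To get below the exponent $1/4$ with this family and this kind of
test function, one would have to find cancellation among the Frobenius
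eigenvalues on the groups $H^3(k)$. We do not know how to do so.
\end{remark}

\section{Finding the curves}\label{S:alg}

For $q<\kappa^4$ any genus-$4$ curve satisfies Theorem~\ref{T:alg}, so we assume
that $q\ge\kappa^4$ and set $d=\kappa q^{1/4}$. Call a point of $X(\Fq)$
\emph{good} if one of its four curves $D$ has more than $q+1+8\sqrt q-d$ points.
We have just shown that there are $\gg q^{3/2}$ good points.

Let $\cJ\subset\Fq$ consist of $0$, $1728$, and the $j$-invariants of the
elliptic curves whose trace has absolute value at least $2\sqrt q-d$. Write
$j_i=j(E_i)$. At a good point all four $j_i$ lie in $\cJ$.

\begin{algorithm}\label{A:main}
\leavevmode

\noindent\emph{Input}: A finite field $\Fq$ of odd order $q\ge\kappa^4$.

\noindent\emph{Output}: A genus-$4$ curve over $\Fq$ of defect less than
$d=\kappa q^{1/4}$.
\begin{enumerate}
\item[1.] Set $M=\lceil q^{1/4}\rceil$.
\item[2.] Draw random elements of $\Fq$, and use Schoof's
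algorithm~\cite{Schoof85} to keep those in $\cJ$. In this way make a list of $M$
elements $j_1\in\cJ$ and a list of $M$ pairs $(j_3,j_4)\in\cJ^2$.
\item[3.] For each $j_1$ in the first list and each $(j_3,j_4)$ in the second:
\begin{enumerate}
\item[(a)] Find the points of $X(\Fq)$ with these three invariants.
\item[(b)] Count the points on the corresponding curves $D$,
using~\eqref{E:count}. If one has more than $q+1+8\sqrt q-d$ points, output it
and stop.
\end{enumerate}
\item[4.] Return to Step 2.
\end{enumerate}
\end{algorithm}

The values $\lambda_3$ and $\lambda_4$ determine $r^2$ and $s^2$, and $\lambda_1$
is a fractional linear function of $a$. So Step 3(a) produces $O(1)$ points and
needs only root finding in extensions of bounded degree. To analyze the
algorithm, we must know that the good points are not concentrated on a few values
of $j_1$ or of $(j_3,j_4)$.

\begin{lemma}\label{L:spread}
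We have $q^{5/8}\ll\#\cJ\ll q^{5/8}\log^2q$. Every fiber of $(j_3,j_4)$, and
every fiber of $(j_1,j_3)$, contains $O(\sqrt q)$ good points.
\end{lemma}

\begin{proof}
The number of ordinary curves of trace $h$ is a Kronecker class
number~\cite[Theorem~4.6]{Schoof87}, and so is $O((4q-h^2)^{1/2}\log^2q)$. There
are $O(\sqrt q\log q)$ supersingular invariants in $\Fq$. Summing over the $O(d)$
relevant traces gives the upper bound on $\#\cJ$.

For the lower bound, take $m$ as in the proof of Theorem~\ref{T:main}, and sum
the polynomial $(\tau-\mu+\delta)g_m^2/(\delta\omega)$ over the Legendre family.
By Deligne's bound the sum is $q+O(m^3\sqrt q)$. Each term is $O(m^3)$, and
positive terms have invariants in $\cJ$. So $\#\cJ\gg q/m^3\gg q^{5/8}$.

The fibers in the last statement are disjoint unions of boundedly many smooth
rational curves, each with boundedly many punctures. For $(j_3,j_4)$ these are
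images of fibers of $\pi$, and we put $(i,i')=(1,2)$. For $(j_1,j_3)$ they are
images of open subsets of the conics $1-r^{-2}=\lambda_3(1-s^{-2})$, with $a$
determined by $\lambda_1$, and we put $(i,i')=(4,2)$. On such a conic
$\lambda_4=\rho^2\lambda_3$ is nonconstant. At its point $r=s=1$ we have
$\lambda_4=\lambda_3$, while the constancy of $\lambda_1$ forces $a=1$, so that
$\lambda_2$ takes a cuspidal value.

In both cases, the proof of Lemma~\ref{L:H0} now shows that
$\Sym^{h}\cV_i\otimes\Sym^{h'}\cV_{i'}$ has no geometric invariants on the curve
when $h$ and $h'$ are even and not both zero. This sheaf is tame, so its trace
sum is $O((h+1)(h'+1)\sqrt q)$.

Put $G_m(\tau)=(g_m(\tau)^2+g_m(-\tau)^2)/(m+1)$. This polynomial is even and
non-negative, and its coefficient of $U_h$ lies between $0$ and $h+1$. If
$2-1/m^2\le\tau\le2$, then $U_h(\tau)\ge2(h+1)/\pi$ for all $h<m$, and so
$G_m(\pm\tau)\gg m^3$. Take $m_1=\lfloor(\sqrt q/d)^{1/2}\rfloor$ and
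$m_2=\lfloor m_1^{1/3}\rfloor$. The sum of $G_{m_1}(\tau_i)G_{m_2}(\tau_{i'})$
over the rational points of the curve is $O(q+m_1^3m_2^3\sqrt q)$. Each good
point contributes $\gg m_1^3m_2^3\gg\sqrt q$, so there are $O(\sqrt q)$ of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:alg}]
The output of Algorithm~\ref{A:main} is correct by Step 3(b). By
Lemma~\ref{L:spread}, Step~2 takes expected time $\Ot(Mq^{3/8})=\Ot(q^{5/8})$.
Step~3 takes expected time $\Ot(M^2)=\Ot(q^{1/2})$. It remains to bound the
number of rounds.

Consider the set of pairs $(j_1,(j_3,j_4))\in\cJ\times\cJ^2$ that come from good
points. It has $\gg q^{3/2}$ elements, so its density $\alpha$ satisfies
$\alpha\gg q^{-3/8}(\log q)^{-6}$. Let $\alpha'$ be the largest density of this
set in a row or a column. Lemma~\ref{L:spread} gives
$\alpha'\ll\sqrt q/\#\cJ\ll q^{-1/8}$.

Let $A$ be the number of the $M^2$ pairs examined in Step~3 that lie in this set.
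Then
\[ \mathbf E[A]=M^2\alpha,\qquad
   \mathbf E[A^2]\le M^4\alpha^2+2M^3\alpha\alpha'+M^2\alpha . \]
By the Cauchy--Schwarz inequality, a round succeeds with probability at least
\[ \frac{\mathbf E[A]^2}{\mathbf E[A^2]}\ge
   \Bigl(1+\frac{2\alpha'}{M\alpha}+\frac1{M^2\alpha}\Bigr)^{-1}
   \gg(\log q)^{-6}. \]
The expected number of rounds is therefore $O(\log^6q)$.
\end{proof}

\end{document}
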